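# Optimality of Tree-Connected Beyond Diagonal RIS Utilizing Orthogonality: A Short Proof and an Explicit Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The circuit of a beyond diagonal reconfigurable intelligent surface (BD-RIS) can be described by a graph on its ports. Nerini, Shen, Li, and Clerckx showed that a BD-RIS reaches the received power upper bound of a multiple-input single-output (MISO) system, with probability one, exactly when this graph is connected. Trees are therefore the least complex optimal architectures. Their proof uses two inductions and a Gaussian elimination. In this work, we replace all three with one observation: a vector orthogonal to every current that a connected network can draw at a given generic voltage is a multiple of that voltage. Existence, uniqueness, and the minimum number of interconnections follow together. The underlying identity also proves the converse and gives the optimal susceptances of any tree explicitly. Finally, we show that a connected BD-RIS approaches the bound arbitrarily closely on every channel, including those on which it cannot attain it.

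## I. Introduction

A reconfigurable intelligent surface (RIS) shapes a wireless channel through many tunable scattering elements [1]. In a conventional RIS, each element has its own load. In a beyond diagonal RIS (BD-RIS), tunable components also join elements to one another [2]. Joining all pairs of the $N$ elements gives the largest possible received power in a multiple-input single-output (MISO) system [2], [3], but takes $N(N+1)/2$ components.

Nerini, Shen, Li, and Clerckx [4] discovered that $2N-1$ components are enough. Their main theorem says that an architecture is MISO optimal if and only if its graph is connected, that the least complex such graphs are the trees, and that on a tree the optimality equation has a unique solution. Mutual coupling was later included in [5]. For multiuser multi-antenna systems, Wu and Clerckx [6] gave a sufficient condition in terms of an ordering of the vertices, which yields the trees in the MISO case. Their solvability result is reused in [7, Lemma 2]. In the opposite direction, Iivanainen, Rajamäki, and Koivunen [8] found channels for which the optimality equation of a tridiagonal RIS is inconsistent.

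The simplest earlier proof of the whole theorem that we know of is the original one. It builds a $2N\times(2N-1)$ real matrix for each tree, finds its rank by induction, and establishes consistency by row operations. Separate arguments handle disconnected graphs and the number of edges. We show that none of this machinery is needed. Our contributions are the following.

*First*, we prove the theorem by computing one orthogonal complement. The computation tests the network one component at a time and applies directly to every connected graph. It needs no coefficient matrix, vertex ordering, induction, or elimination.

*Second*, we read the optimal susceptances of a tree off the same identity. They take $\mathcal O(N)$ operations, whereas the pseudo-inverse in [4] takes $\mathcal O(N^3)$.

*Third*, we determine what holds on all channels. The bound is the supremum of the received power on every channel if and only if the graph is connected, while attainment on every channel is impossible once a single edge is missing.

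The theorem, the model, and the reduction to a linear equation are due to [4]. Our tools are classical. The identity we use is a weighted form of real power conservation in a lossless network [9], and the last step of Lemma 1 is the usual computation of the left kernel of an oriented incidence matrix [10].

*Organization*: Section II recalls the model. Section III states and proves the theorem. Section IV gives the explicit solution and treats exceptional channels. Section V compares the two proofs, and Section VI concludes.

*Notation*: We write $j$ for the imaginary unit and $\Re\{\cdot\}$, $\Im\{\cdot\}$ for real and imaginary parts. Superscripts $*$, $T$, and $H$ indicate conjugation, transposition, and both. The entries of $\mathbf a$ and $\mathbf B$ are $a_n$ and $B_{n,m}$, and $\mathbf e_n$ is the $n$th standard basis vector. Norms are Euclidean for vectors and spectral for matrices. We regard $\mathbb C^N$ as a **real** space of dimension $2N$, with inner product $\langle\mathbf y,\mathbf x\rangle=\Re\{\mathbf y^H\mathbf x\}$. "Almost every" refers to Lebesgue measure.

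## II. BD-RIS Modeling

### A. Graph Theoretical Model

Let $\mathcal G=(\mathcal V,\mathcal E)$ be a simple graph with $L$ edges on the ports $\mathcal V=\{1,\ldots,N\}$, where $N\geq2$. The admissible susceptance matrices form the space $\mathcal B_{\mathcal G}$ of real symmetric $N\times N$ matrices whose off-diagonal entries vanish outside $\mathcal E$. Its dimension $N+L$ is the number of tunable components. For a reference impedance $Z_0>0$, each $\mathbf B\in\mathcal B_{\mathcal G}$ gives the unitary scattering matrix

$$\boldsymbol\Theta=(\mathbf I+jZ_0\mathbf B)^{-1}(\mathbf I-jZ_0\mathbf B).\tag{1}$$

Let $\mathbf H_{IT}\in\mathbb C^{N\times M}$ and $\mathbf h_{RI}\in\mathbb C^{1\times N}$ be the nonzero channels into and out of the RIS. With transmit power $P_T>0$ and a unit-norm precoder $\mathbf w\in\mathbb C^M$, the received power satisfies

$$P_R=P_T|\mathbf h_{RI}\boldsymbol\Theta\mathbf H_{IT}\mathbf w|^2\leq\bar P_R=P_T\|\mathbf h_{RI}\|^2\|\mathbf H_{IT}\|^2.\tag{2}$$

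We call $\mathcal G$ *MISO optimal* if, for almost every pair of channels, some $\mathbf B\in\mathcal B_{\mathcal G}$ and $\mathbf w$ attain $\bar P_R$. The definition in [4] is worded for all channels, but the result established there holds with probability one [4, Appendix C]. Section IV-B shows that this qualification is unavoidable.

### B. Optimality Equation

Put $\mathbf v=\mathbf h_{RI}^H/\|\mathbf h_{RI}\|$. For fixed $\boldsymbol\Theta$, the best precoder gives

$$P_R=P_T\|\mathbf h_{RI}\|^2\|\mathbf H_{IT}^H\boldsymbol\Theta^H\mathbf v\|^2.$$

Since $\boldsymbol\Theta^H\mathbf v$ has unit norm, this equals $\bar P_R$ if and only if $\boldsymbol\Theta\mathbf u=\mathbf v$ for some unit dominant left singular vector $\mathbf u$ of $\mathbf H_{IT}$. By (1), the condition $\boldsymbol\Theta\mathbf u=\mathbf v$ is equivalent to

$$jZ_0\mathbf B\mathbf a=\mathbf b,\qquad\text{where }\ \mathbf a=\mathbf u+\mathbf v,\quad\mathbf b=\mathbf u-\mathbf v.\tag{3}$$

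Up to normalization, $\mathbf a$ and $\mathbf b$ are the port voltages and currents. We also define

$$p_n=\Re\{a_n^*b_n\}=|u_n|^2-|v_n|^2,\qquad s_{n,m}=\Im\{a_na_m^*\}=-s_{m,n}.\tag{4}$$

Thus, $p_n$ is the net power that must enter port $n$.

## III. BD-RIS Architecture Design Utilizing Orthogonality

### A. Main Theorem

The following statement contains Lemma 1, Proposition 1, and the existence and uniqueness result in Section IV-A of [4].

**Theorem 1.** *Fix $\mathbf H_{IT}\neq\mathbf 0$ and a unit dominant left singular vector $\mathbf u$ of it. For almost every $\mathbf h_{RI}$, the following hold.*

*(a) If $\mathcal G$ is connected, the solutions $\mathbf B\in\mathcal B_{\mathcal G}$ of (3) form a nonempty affine space of dimension $L-N+1$. In particular, $\bar P_R$ is attained. The solution is unique if and only if $\mathcal G$ is a tree.*

*(b) If $\mathcal G$ is disconnected and the largest singular value of $\mathbf H_{IT}$ is simple, $\bar P_R$ is not attained.*

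*Consequently, $\mathcal G$ is MISO optimal if and only if it is connected. A MISO optimal BD-RIS has at least $N-1$ edges, and hence at least $2N-1$ tunable components, with equality exactly for trees.*

### B. Currents Drawn by a Connected Network

For any $\mathbf y\in\mathbb C^N$ and $\mathbf B\in\mathcal B_{\mathcal G}$, expanding the inner product gives

$$\langle\mathbf y,jZ_0\mathbf B\mathbf a\rangle=Z_0\sum_{n,m}B_{n,m}\,\Im\{y_na_m^*\}.\tag{5}$$

If $y_n=t_na_n$ with real numbers $t_n$, pairing the terms $(n,m)$ and $(m,n)$ turns (5) into

$$\langle\mathbf y,jZ_0\mathbf B\mathbf a\rangle=Z_0\sum_{\{n,m\}\in\mathcal E}B_{n,m}\,(t_n-t_m)\,s_{n,m}.\tag{6}$$

This identity determines the currents that the network can draw.

**Lemma 1.** *If $\mathcal G$ is connected and $s_{n,m}\neq0$ on every edge, then $\mathcal R=\{jZ_0\mathbf B\mathbf a:\mathbf B\in\mathcal B_{\mathcal G}\}$ is the real hyperplane $\mathbf a^\perp$, of dimension $2N-1$.*

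*Proof.* See Appendix A. ∎

The second lemma serves only to discard a null set of channels.

**Lemma 2.** *Fix a unit vector $\mathbf u$. For almost every $\mathbf h_{RI}$, we have $s_{n,m}\neq0$ for all $n\neq m$, and $\sum_{n\in\mathcal S}p_n\neq0$ for all nonempty $\mathcal S\subsetneq\mathcal V$. In addition, almost every $\mathbf H_{IT}$ has a simple largest singular value.*

*Proof.* See Appendix B. ∎

### C. Proof of Theorem 1

Take $\mathbf h_{RI}$ as in Lemma 2.

*1) Connected graphs.* We have $\langle\mathbf a,\mathbf b\rangle=\|\mathbf u\|^2-\|\mathbf v\|^2=0$, so (3) is solvable by Lemma 1. By the rank–nullity theorem, its solutions form an affine space of dimension

$$(N+L)-(2N-1)=L-N+1.$$

A dimension is nonnegative, so every connected graph has $L\geq N-1$. Equality holds for trees, which have $N-1$ edges [11, Theorem 2.2]. It fails for a connected graph with a cycle, because deleting an edge of the cycle leaves a connected graph. This proves (a) and the edge count.

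*2) Disconnected graphs.* Take $t_n$ in (6) to be the indicator of a set $\mathcal S\subseteq\mathcal V$. Then every solution of (3), on any graph, satisfies

$$\sum_{n\in\mathcal S}p_n=Z_0\sum_{n\in\mathcal S,\;m\notin\mathcal S}B_{n,m}\,s_{n,m}.\tag{7}$$

In words, the power entering $\mathcal S$ leaves through the edges on its boundary. Under the hypotheses of (b), the dominant left singular vector is unique up to a phase, which does not affect any $p_n$. If $\bar P_R$ were attained, (7) applied to a connected component $\mathcal S$ would give $\sum_{n\in\mathcal S}p_n=0$, contrary to Lemma 2. This proves (b).

Finally, almost every $\mathbf H_{IT}$ has a simple largest singular value, so (a), (b), and Fubini's theorem give the characterization of MISO optimality. Fubini's theorem applies because the channels on which $\bar P_R$ is attained form a projection of a $\sigma$-compact set, and hence a measurable set. ∎

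Uniqueness concerns (3) for a fixed $\mathbf u$, as in the proof in [4]. It cannot extend to all maximizers of $P_R$. A small rotation of the phase of $\mathbf u$ preserves the hypothesis of Lemma 1 and yields another maximizer, which is different because $\boldsymbol\Theta^H\mathbf v=\mathbf u$.

## IV. Optimization of Tree-Connected RIS for MISO Systems

### A. Explicit Solution

Let $\mathcal G$ be a tree with $s_{n,m}\neq0$ on every edge, so that (3) has a unique solution. For an edge $\{n,m\}$, let $\mathcal S_{n,m}$ be the set of vertices that remain connected to $n$ when this edge is deleted. No other edge leaves $\mathcal S_{n,m}$, so (7) gives

$$B_{n,m}=\frac{\sum_{k\in\mathcal S_{n,m}}\left(|u_k|^2-|v_k|^2\right)}{Z_0\,\Im\{a_na_m^*\}}.\tag{8}$$

The $n$th row of (3) then gives

$$B_{n,n}=\frac1{a_n}\Big(\frac{b_n}{jZ_0}-\sum_{m\neq n}B_{n,m}a_m\Big),\tag{9}$$

which is real because a real solution exists. The optimal precoder is $\mathbf w=\mathbf H_{IT}^H\mathbf u/\|\mathbf H_{IT}\|$. One pass from the leaves to a root computes the sums in (8). Given $\mathbf u$, all $2N-1$ susceptances therefore take $\mathcal O(N)$ operations.

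For the tridiagonal RIS (a path) and the arrowhead RIS (a star with center $c$) of [4], formula (8) becomes, respectively,

$$B_{n,n+1}=\frac{p_1+\cdots+p_n}{Z_0\,s_{n,n+1}},\qquad B_{n,c}=\frac{p_n}{Z_0\,s_{n,c}}.$$

Closely related reconstructions of tridiagonal and arrowhead matrices from eigenvector data are known in numerical linear algebra [12], [13], where partial sums play a similar role.

### B. Exceptional Channels

The null set in Theorem 1 cannot be removed, but it does not affect the supremum of the received power.

**Proposition 1.** *(a) If $\mathcal G$ is not complete, there are channels on which $\bar P_R$ is not attained. (b) The equality $\sup_{\mathbf B,\mathbf w}P_R=\bar P_R$ holds on every channel if and only if $\mathcal G$ is connected.*

*Proof.* See Appendix C. ∎

The first examples of inconsistency of (3) that we know of are those of [8]. That work reports a substantial power loss under the algorithm of [4] and asks whether another method can do better. By Proposition 1(b), the loss can be made arbitrarily small in the present model, where the susceptances are unbounded and continuously tunable.

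## V. Proof Complexity Evaluation

Table I lists the steps of the original proof and their replacements. The matrix $\mathbf A$ of [4] represents the map $\mathbf B\mapsto jZ_0\mathbf B\mathbf a$ in real coordinates. Hence, Propositions 2 and 3 of [4], which state that $\mathbf A$ and its augmented matrix both have rank $2N-1$, are recovered as well.

**Table I. Steps of the two proofs**

| Claim | Argument in [4] | Argument here |
|---|---|---|
| The rank is $2N-1$ | Induction on trees with block matrices | Lemma 1 |
| Equation (3) is consistent | Three rounds of row operations | $\langle\mathbf a,\mathbf b\rangle=0$ |
| Connected graphs are optimal | Reduction to a spanning tree | No further step |
| At least $N-1$ edges are needed | A second induction | A dimension is nonnegative |
| Disconnected graphs fail | Block decomposition and Cauchy–Schwarz | Identity (6) with an indicator |

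We note two points. *First*, the shorter proof does not rely on stronger cited results. Apart from basic linear algebra and measure theory, it uses only the number of edges of a tree and the fact that a nonzero analytic function vanishes on a null set. *Second*, Lemma 2 is not an added cost of our approach. The proof in [4] needs the same nondegeneracy conditions and asserts them without proof.

## VI. Conclusion

At a generic voltage, a connected lossless reciprocal network can be tuned to draw any current that conserves real power. This fact gives the MISO optimality of connected BD-RIS, the minimality of trees, and the uniqueness of their solution. The same power balance, applied to a subset of the ports, excludes disconnected graphs and gives the susceptances of a tree explicitly.

A natural next step is to compute the corresponding orthogonal complement for several simultaneous voltage vectors, which might also shorten the multiuser analysis of [6].

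## Appendix

### A. Proof of Lemma 1

Every vertex lies on an edge, so $s_{n,m}\neq0$ forces $a_n\neq0$ for all $n$. Let $\mathbf y$ be orthogonal to the subspace $\mathcal R$.

Taking $\mathbf B=\mathbf e_n\mathbf e_n^T$ in (5) gives $\Im\{y_na_n^*\}=0$, so $y_n=t_na_n$ with $t_n$ real. Taking $\mathbf B=\mathbf e_n\mathbf e_m^T+\mathbf e_m\mathbf e_n^T$ in (6) gives $t_n=t_m$ for each edge $\{n,m\}$. Since $\mathcal G$ is connected, $\mathbf y$ is a real multiple of $\mathbf a$.

Conversely, $\mathbf a$ is orthogonal to $\mathcal R$, by (6) with all $t_n=1$. Hence $\mathcal R^\perp=\mathbb R\mathbf a$, that is, $\mathcal R=\mathbf a^\perp$. ∎

### B. Proof of Lemma 2

A real analytic function on a connected open subset of $\mathbb R^d$ either vanishes identically or has a zero set of measure zero [14]. The finitely many quantities $s_{n,m}$ and $\sum_{n\in\mathcal S}p_n$ are real analytic in $\mathbf h_{RI}$ on $\mathbb R^{2N}\setminus\{\mathbf 0\}$. It remains to check that none vanishes identically.

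- The values of $s_{n,m}$ at $\mathbf v$ and $-\mathbf v$ add up to $2\Im\{u_nu_m^*\}+2\Im\{v_nv_m^*\}$, which is not constant on the unit sphere.
- For $k\in\mathcal S$ and $m\notin\mathcal S$, the values of $\sum_{n\in\mathcal S}p_n$ at $\mathbf v=\mathbf e_k$ and $\mathbf v=\mathbf e_m$ differ by $1$.

For the last claim, consider whichever of $\mathbf H_{IT}^H\mathbf H_{IT}$ and $\mathbf H_{IT}\mathbf H_{IT}^H$ has size $\min\{M,N\}$. The discriminant of its characteristic polynomial is a polynomial in the real and imaginary parts of $\mathbf H_{IT}$. It is nonzero when $\mathbf H_{IT}$ is rectangular diagonal with distinct positive diagonal entries, and is therefore nonzero almost everywhere. ∎

### C. Proof of Proposition 1

(a) Let $n\neq m$ be nonadjacent, and take $\mathbf H_{IT}=[\mathbf e_n,\mathbf 0,\ldots,\mathbf 0]$ and $\mathbf h_{RI}=\mathbf e_m^T$. Then $\mathbf v=\mathbf e_m$, and every admissible $\mathbf u$ is $\gamma\mathbf e_n$ with $|\gamma|=1$. The $n$th row of (3) reads $jZ_0B_{n,n}\gamma=\gamma$, which is impossible for real $B_{n,n}$.

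(b) If $\mathcal G$ is disconnected, use the same channels with $n$ and $m$ in different components. By (1), $\boldsymbol\Theta$ is block diagonal with respect to the components, so $P_R=0<\bar P_R$ for all $\mathbf B$ and $\mathbf w$.

If $\mathcal G$ is connected, fix any channels, a corresponding $\mathbf u$, and $0<\varepsilon<1$. A set of full measure is dense, so Theorem 1(a) provides a unit vector $\mathbf v'$ with $\|\mathbf v'-\mathbf v\|<\varepsilon$ and a matrix $\mathbf B\in\mathcal B_{\mathcal G}$ with $\boldsymbol\Theta\mathbf u=\mathbf v'$. The precoder $\mathbf w=\mathbf H_{IT}^H\mathbf u/\|\mathbf H_{IT}\|$ satisfies $\mathbf H_{IT}\mathbf w=\|\mathbf H_{IT}\|\mathbf u$. On the original channels, we therefore obtain

$$P_R=\bar P_R\,|\mathbf v^H\mathbf v'|^2\geq(1-\varepsilon)^2\bar P_R.$$

Letting $\varepsilon\to0$ completes the proof. ∎

## References

[1] Q. Wu, S. Zhang, B. Zheng, C. You, and R. Zhang, "Intelligent reflecting surface-aided wireless communications: A tutorial," *IEEE Trans. Commun.*, vol. 69, no. 5, 2021.

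[2] S. Shen, B. Clerckx, and R. Murch, "Modeling and architecture design of reconfigurable intelligent surfaces using scattering parameter network analysis," *IEEE Trans. Wireless Commun.*, vol. 21, no. 2, 2022.

[3] M. Nerini, S. Shen, and B. Clerckx, "Closed-form global optimization of beyond diagonal reconfigurable intelligent surfaces," *IEEE Trans. Wireless Commun.*, vol. 23, no. 2, 2024.

[4] M. Nerini, S. Shen, H. Li, and B. Clerckx, "Beyond diagonal reconfigurable intelligent surfaces utilizing graph theory: Modeling, architecture design, and optimization," *IEEE Trans. Wireless Commun.*, vol. 23, no. 8, pp. 9972–9985, 2024, arXiv:2305.05013.

[5] M. Nerini, H. Li, and B. Clerckx, "Global optimal closed-form solutions for intelligent surfaces with mutual coupling: Is mutual coupling detrimental or beneficial?" arXiv:2411.04949, 2024.

[6] Z. Wu and B. Clerckx, "Beyond-diagonal RIS in multiuser MIMO: Graph theoretic modeling and optimal architectures with low complexity," arXiv:2502.16509, 2025.

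[7] Z. Wu, M. Nerini, and B. Clerckx, "Beyond-diagonal RIS architecture design and optimization under physics-consistent models," arXiv:2510.12366, 2025.

[8] A. Iivanainen, R. Rajamäki, and V. Koivunen, "Beyond-diagonal RIS: Adversarial channels and optimality of low-complexity architectures," arXiv:2508.19000, 2025.

[9] P. Penfield, R. Spence, and S. Duinker, *Tellegen's Theorem and Electrical Networks*. MIT Press, 1970.

[10] C. Godsil and G. Royle, *Algebraic Graph Theory*. Springer, 2001.

[11] J. A. Bondy and U. S. R. Murty, *Graph Theory with Applications*. Macmillan, 1976.

[12] C. F. Borges, R. Frezza, and W. B. Gragg, "Some inverse eigenproblems for Jacobi and arrow matrices," *Numer. Linear Algebra Appl.*, vol. 2, no. 3, 1995.

[13] B. Parlett, F. M. Dopico, and C. Ferreira, "The inverse eigenvector problem for real tridiagonal matrices," *SIAM J. Matrix Anal. Appl.*, vol. 37, no. 2, pp. 577–597, 2016.

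[14] B. S. Mityagin, "The zero set of a real analytic function," *Math. Notes*, vol. 107, pp. 529–530, 2020.
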